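# Totally symmetric Grassmannian codes of every large rational dimension ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which ratios $d/r$ occur for equi-isoclinic tight fusion frames of $n$ subspaces of dimension $r$ in $\mathbb R^d$. Apart from trivial cases, $d/r$ must lie in $[2,n-2]$. We prove that there is an absolute constant $C$ such that, when $n$ is a power of two, every rational number in $[C,n-C]$ occurs. Every rational number at least $C$ also occurs for all $n$ in an infinite arithmetic progression. All these frames can be taken totally symmetric.

## 1. Introduction

Subspaces $W_1,\dots,W_n\le\mathbb R^d$ of dimension $r$, with orthogonal projections $P_i$, form an *equi-isoclinic tight fusion frame*, or $\operatorname{EITFF}(d,r,n)$, if $\sum_iP_i$ is scalar and $P_iP_jP_i=\alpha^2P_i$ for all $i\ne j$. Such frames attain the Welch bound and are optimal Grassmannian codes. The *ratio* $\rho=d/r$ determines the isoclinism parameter:
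$$\alpha^2=\frac{n-\rho}{\rho(n-1)}.$$
An EITFF is *totally symmetric* if every permutation of its subspaces is induced by an orthogonal map.

Let $\mathcal R_n$ be the set of ratios of EITFFs with $n$ subspaces. Allowing complex frames gives the same set [9]. Naimark complementation shows that $n-\rho\in\mathcal R_n$ whenever $\rho\in\mathcal R_n$ and $\rho<n$.

### Previous results

Iverson and O [10] single out $(d/r,n)$ as fundamental parameters. They record the necessary condition
$$\mathcal R_n\subseteq\mathbb Q\cap\big([2,n-2]\cup\{1,n-1,n\}\big)\tag{1}$$
and sharpen it for $5\le n\le 8$. The principal existence results are the following.

- Equiangular tight frames give integer ratios $\rho$, subject to $n\le\rho^2$ when $\rho>1$.
- The ratio $2$ occurs for every $n\ge2$. See Lemmens and Seidel [12] and Fickus, Gomez-Leos and Iverson [5].
- Conference matrices and related objects give infinite families with half-integer ratios [3, 4, 6, 7].
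- The main theorem of Fickus, Iverson, Jasper and Mixon [8, Theorem 5.3] realizes infinitely many cosets $d/r+\mathbb Z$. It gives totally symmetric EITFFs with
$$n=ab+1,\quad \rho=\frac{an}{a+b},\qquad\text{or}\qquad n=ab+ac+bc+1,\quad \rho=\frac{c^2n}{(a+c)(b+c)}.$$
Here $1/\alpha$ is an integer, and each ratio occurs for only finitely many $n$. Section 6 of [8] gives further families, still with finitely many ratios for each $n$.

The existence problem is described as mostly open in [1]. To my knowledge, $\mathcal R_n$ was not known to be infinite for any $n$.

### New results

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $\rho$ be rational, and suppose that either*

*(a) $n$ is a power of two and $C\le\rho\le n-C$, or*

*(b) $\rho\ge C$ and $n$ is divisible by a power of two that is at least $5\rho/2$.*

*Then a totally symmetric real $\operatorname{EITFF}(\rho r,r,n)$ exists for some $r$.*

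By (1), part (a) determines $\mathcal R_n$ for every power of two $n$, except within a bounded distance of the two endpoints. Part (b) shows that no rational ratio $\rho\ge C$ forces a bound on $n$.

Theorem A has two further consequences for all sufficiently large powers of two $n$. Taking $\rho=n/(1+(n-1)\alpha^2)$ realizes any prescribed rational $\alpha^2\in(0,1/C)$. Taking $\rho=n/c$ realizes any prescribed rational redundancy $nr/d=c>1$.

Intervals of ratios already appear for moderate $n$.

**Theorem B.** *If $n\ge256$ is a power of two, then every rational number in $[n/2+1,\,n/2+4]$ is the ratio of a totally symmetric real EITFF with $n$ subspaces.*

In particular, the single value $n=256$ realizes every coset in $\mathbb Q/\mathbb Z$.

These theorems concern the ratio only. The constant $C$ is effective but enormous, and I make no attempt to minimize $r$. Total symmetry comes from a direct sum, so the frames need not be irreducible. I do not prove (a) for general $n$.

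The proofs use several known ideas: anticommuting operators [5, 12], Fourier transforms of projection-valued functions [6], scalar sums of five projections [11], spreads [2], and bent functions [13]. Everything needed from these sources is proved below.

## 2. Tight kernels

All Hilbert spaces are real and finite-dimensional. An *involution* is a symmetric operator with square $I$. We identify an operator on a tensor factor with its extension to the whole tensor product, so operators on different factors commute. For a scalar-, vector- or operator-valued function $y$ on $\mathbb F_2^m$, put
$$\hat y(s)=\sum_x(-1)^{s\cdot x}y(x).$$

A *tight kernel* on a finite set $P$ is a block matrix $X=(X_{pq})_{p,q\in P}$ of operators on a Hilbert space such that $X^\top=X$ and $X^2=|P|X$. Throughout,
$$T=\frac{\rho(n-\rho)}{n-1}.$$

**Lemma 1.** *Let $X$ be a tight kernel on $n$ points with $X_{ii}=\rho I$ and $\rho>0$. Suppose there is a constant $T'$ such that $X_{ij}X_{ij}^\top\in\{TI,T'I\}$ for all $i\neq j$. Then there is a totally symmetric real EITFF with $n$ subspaces and ratio $\rho$.*

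*Proof.* The diagonal of $X^2=nX$ gives $\sum_{j\ne i}X_{ij}X_{ij}^\top=(n-1)TI$. So if the value $T'$ occurs, it equals $T$.

Let the blocks act on $H$, of dimension $r$, and let $\iota_i:H\to H^n$ be the coordinate inclusions. The projection $X/n$ has range $V$ of dimension $\rho r$. The maps $\Phi_i=(n\rho)^{-1/2}X\iota_i:H\to V$ satisfy
$$\Phi_i^\top\Phi_j=X_{ij}/\rho,\qquad \sum_i\Phi_i\Phi_i^\top=(n/\rho)I_V.$$
Hence their ranges $W_i$ form an EITFF.

In $\bigoplus_{\pi\in S_n}V$, put $W_i'=\bigoplus_\pi W_{\pi^{-1}(i)}$. These subspaces form an EITFF with the same ratio. For $\sigma\in S_n$, moving each summand $\pi$ to position $\sigma\pi$ sends $W_i'$ to $W'_{\sigma(i)}$. ∎

**Lemma 2.** *For every finite simple graph there are involutions, indexed by its vertices, that anticommute on edges and commute otherwise.*

*Proof.* Use one tensor factor $\mathbb R^2$ for each edge. On that factor, let the two endpoints act by $\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and let all other vertices act by $I$. ∎

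Applied to a complete graph, this gives, on any Euclidean space, a linear map $v\mapsto\Gamma(v)$ into symmetric operators with
$$\Gamma(v)\Gamma(v')+\Gamma(v')\Gamma(v)=2\langle v,v'\rangle I.$$

We next describe how to *glue* tight kernels. Let $G=\mathbb F_2^m$, and let $\kappa^x$ $(x\in G)$ be tight kernels on $P$. Partition $G$ into *pieces* $\pi$, and put
$$\kappa^\pi_{pq}(u)=\sum_{x\in\pi}(-1)^{x\cdot u}\kappa^x_{pq}.$$
We call these operators the *piece sums*.

Order the pieces and the set $P$. Apply Lemma 2, on a new tensor factor, to the graph that joins $(\pi,p)$ to $(\pi',q)$ when $\pi<\pi'$ and $p<q$. This gives involutions $U_{\pi,p}$. The *glued kernel* on $G\times P$ is
$$X_{(s,p),(t,q)}=\sum_\pi\kappa^\pi_{pq}(s+t)\otimes U_{\pi,p}U_{\pi,q}.\tag{2}$$

**Lemma 3.** *The glued kernel is tight, and*
$$X_{(s,p),(t,p)}=\sum_x(-1)^{x\cdot(s+t)}\kappa^x_{pp}.$$
*If $p\ne q$ and the operators $\kappa^\pi_{pq}(s+t)$ are symmetric and commute with each other, then $X_{(s,p),(t,q)}$ is symmetric, with square $\sum_\pi\kappa^\pi_{pq}(s+t)^2$.*

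*Proof.* For $x\in\pi$, the kernel $\tilde\kappa^x_{pq}=\kappa^x_{pq}\otimes U_{\pi,p}U_{\pi,q}$ is an orthogonal conjugate of $\kappa^x\otimes I$, so it is tight. We have $X=\sum_x\chi_x\chi_x^\top\otimes\tilde\kappa^x$, where $\chi_x(s)=(-1)^{x\cdot s}$. Orthogonality of characters shows that $X$ is tight. The formula for $p=q$ follows from $U_{\pi,p}^2=I$.

For $p\ne q$, the products $U_{\pi,p}U_{\pi,q}$ are involutions. They anticommute for distinct pieces, because exactly one edge joins $\{(\pi,p),(\pi,q)\}$ to $\{(\pi',p),(\pi',q)\}$. So the cross terms in the square of (2) cancel. ∎

## 3. Fractional ratios and Theorem B

Fix a rational $\theta\in[0,1]$. The following lemma belongs to the theory of scalar sums of projections developed in [11].

**Lemma 4.** *There are involutions $u_1,\dots,u_5$ with $\sum_gu_g=\theta I$.*

*Proof.* Write $(1+\theta)/2=a/b$ with integers $0<a\le b$. For $0\le j<b$, put $x_j=(2j-b+1)/(2b)$, and let $j^*\in\{0,\dots,b-1\}$ be congruent to $a-1-j$ modulo $b$. Then
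$$\operatorname{diag}(1+x_j)+\operatorname{diag}(1+x_{j^*})+\operatorname{diag}(\mathbf 1_{j<a})=(2+a/b)I.$$
The matrix $\operatorname{diag}(1+x,1-x)$ is the sum of the projections onto the vectors $(\sqrt{1+x},\pm\sqrt{1-x})$. Since the numbers $x_j$ are symmetric about $0$, each of the first two summands above is a sum of two projections. Thus five projections $p_g$ sum to $\frac{5+\theta}2I$. Put $u_g=2p_g-I$. ∎

Let $A=\mathbb F_2^4$. Identifying $A$ with $\mathbb F_4^2$ gives five subgroups $L_g$ of order $4$ whose nonzero elements partition $A\setminus\{0\}$. Since $L_g+L_h=A$ for $g\ne h$, the subgroups $L_g^\perp$ have the same property.

Choose unit vectors $e,e'$ with $\langle e,e'\rangle=2\theta-1$, and let $\Gamma$ act on a different factor from the $u_g$. Define involution-valued functions $R,R'$ on $A$ by
$$R(0)=I,\quad R'(0)=\Gamma(e'),\qquad R(x)=u_g,\quad R'(x)=u_g\Gamma(e)\quad(x\in L_g\setminus\{0\}).$$

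**Lemma 5.** *For each $s\in A$, the operators $\hat R(s)$ and $\hat R'(s)$ commute. Moreover,*
$$\hat R(0)=(1+3\theta)I,\qquad \hat R'(0)^2=c_\theta I\ \text{ with }\ 0\le c_\theta\le16,$$
*and $\hat R(s)^2+\hat R'(s)^2=(34-2\theta^2)I$ for $s\ne0$.*

*Proof.* We have $\hat R(s)=f+I$ and $\hat R'(s)=f\Gamma(e)+\Gamma(e')$, where
$$f=\sum_g(4\cdot\mathbf 1_{s\in L_g^\perp}-1)u_g.$$
These two operators commute. For $s=0$ we have $f=3\theta I$, which gives the claims at $0$ with $c_\theta=\|3\theta e+e'\|^2$. For $s\ne0$ we have $f=4u_g-\theta I$ for a single $g$. Therefore
$$\hat R(s)^2+\hat R'(s)^2=2f^2+4\theta f+2I=2(f+\theta I)^2+(2-2\theta^2)I=(34-2\theta^2)I.\qquad∎$$

**Proof of Theorem B.** Write $n=32h$ with $h\ge8$, and $\rho=n/2+1+3\theta$. Then $8h\le T\le8h+1$. Let $B$ be an $\mathbb F_2$-vector space of size $h$. Fix distinct $\beta_0,\beta_1\in B$, and put $B'=B\setminus\{\beta_0,\beta_1\}$. Set
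$$T_0=T-c_\theta,\qquad T_1=2T-c_\theta-(1+3\theta)^2,$$
so that $0<T_0<T_1\le16h+2$. Define
$$\mu=\frac{T_0+(h-1)T_1}{256\,h(h-2)}\in(0,1),\qquad \nu=\frac{(h-2)(T_1-T_0)}{T_0+(h-1)T_1}\in\Big(0,\frac{h-2}{h-1}\Big).$$

For $\beta\ne0$, let $N(\beta)$ count the ordered pairs in $B'$ with sum $\beta$. It equals $h-2$ for $\beta=\beta_0+\beta_1$, and $h-4$ otherwise. Consider the matrix on $B'$ with diagonal entries $1$ and off-diagonal entries $-\nu/N(\beta+\beta')$. Its absolute off-diagonal row sums equal $\nu(h-1)/(h-2)<1$, so it is the Gram matrix of unit vectors $z(\beta)$. Extending $z$ by zero, we get
$$\|\hat z(0)\|^2=h-2-(h-1)\nu,\qquad\|\hat z(t)\|^2=h-2+\nu\quad(t\ne0).$$

For each $\beta\in B'$, let $o(x,\beta)$, $x\in A$, be the unit vertices of a regular simplex centred at $0$. Take these simplices, the span of the $z(\beta)$, and the span of $e,e'$ mutually orthogonal. On $A\times B'$ define the unit vectors
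$$v(x,\beta)=\sqrt{1-\mu}\,o(x,\beta)+\sqrt\mu\,z(\beta),$$
and extend $v$ by zero to $A\times B$. Then
$$\|\hat v(s,t)\|^2=\begin{cases}T_0,&s=0,\ t=0,\\ T_1,&s=0,\ t\ne0,\\ \frac{256}{15}(1-\mu)(h-2),&s\ne0.\end{cases}$$

Define projection-valued functions $y^\pm$ on $A\times B$ by
$$2y^\pm(x,\beta)-I=\begin{cases}R(x),&\beta=\beta_0,\\ \pm R'(x),&\beta=\beta_1,\\ \pm\Gamma(v(x,\beta)),&\beta\in B'.\end{cases}$$
The kernels $\kappa^\pm_{pq}=\hat y^\pm(p+q)$ on $A\times B$ are tight. For $(s,t)\ne0$ we have $\hat y^\pm(s,t)=(Y\pm Y')/2$, where
$$Y=(-1)^{t\cdot\beta_0}\hat R(s),\qquad Y'=(-1)^{t\cdot\beta_1}\hat R'(s)+\Gamma(\hat v(s,t)).$$
The operators $Y$ and $Y'$ commute, and the two summands of $Y'$ anticommute. Hence $\hat y^+(s,t)$ and $\hat y^-(s,t)$ commute, and the sum of their squares is
$$\tfrac12\big(\hat R(s)^2+\hat R'(s)^2+\|\hat v(s,t)\|^2I\big).$$
By Lemma 5, this equals $TI$ when $s=0$, and a fixed scalar $T'I$ when $s\ne0$. In addition,
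$$\hat y^+(0)+\hat y^-(0)=\rho I,\qquad(\hat y^+(0)-\hat y^-(0))^2=(c_\theta+T_0)I=TI.$$
Glue $\kappa^+$ and $\kappa^-$ over $\mathbb F_2$ with singleton pieces. Lemmas 3 and 1 finish the proof. ∎

## 4. Four further ingredients

Let $K\ge2$ be even, and write $[K]=\{1,\dots,K\}$. The first ingredient supplies a continuous parameter.

**Lemma 6 (adjustable kernels).** *There are an involution $\gamma$ and tight kernels $\kappa[\varepsilon]$ on $[K]$, for $-1\le\varepsilon\le1$, with symmetric entries and $\kappa[\varepsilon]_{pp}=I+\varepsilon\gamma$. For $p\ne q$, the entries $\kappa[\varepsilon]_{pq}$ and $\kappa[-\varepsilon]_{pq}$ commute, and*
$$\kappa[\varepsilon]_{pq}^2+\kappa[-\varepsilon]_{pq}^2=2\Big(1-\frac{\varepsilon^2}{K-1}\Big)I.$$

*Proof.* Let $\Xi$ be the set of $\xi\in\{\pm1\}^K$ with sum zero. By Lemma 2, there are pairwise anticommuting involutions $\gamma_\xi$ and commuting involutions $Z_p$ with $Z_p\gamma_\xi Z_p=\xi_p\gamma_\xi$. Put
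$$\gamma=|\Xi|^{-1/2}\sum_\xi\gamma_\xi,\qquad a_\varepsilon=(I+\varepsilon\gamma)^{1/2},\qquad\kappa[\varepsilon]_{pq}=a_\varepsilon Z_pZ_qa_\varepsilon.$$
Tightness follows from $\sum_pZ_p\gamma Z_p=0$. Since $a_\varepsilon a_{-\varepsilon}=\sqrt{1-\varepsilon^2}\,I$, the product of $\kappa[\varepsilon]_{pq}$ and $\kappa[-\varepsilon]_{pq}$ in either order is $(1-\varepsilon^2)I$.

For $p\ne q$, the mean of $\xi_p\xi_q$ over $\Xi$ is $c=-1/(K-1)$. Thus $Z_pZ_q\gamma Z_pZ_q=c\gamma+\gamma^\perp$, where $\gamma^\perp$ anticommutes with $\gamma$. It follows that
$$\kappa[\varepsilon]_{pq}^2=(I+\varepsilon\gamma)(I+\varepsilon c\gamma)+\varepsilon\sqrt{1-\varepsilon^2}\,\gamma^\perp.$$
Add this identity to the same identity for $-\varepsilon$. ∎

The second ingredient carries Lemma 5 over to $K$ points. For $\zeta\in\{\pm1\}$, define four projection-valued functions on $A$:
$$y_1=y_2=\tfrac12(I+R),\qquad y_3=\tfrac12(I+\zeta R'),\qquad y_4=\tfrac12(I-\zeta R').\tag{3}$$
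By Lemma 5, for each fixed $s$ all the operators $\hat y_i(s)$, for both values of $\zeta$, commute. Also
$$\sum_i\hat y_i(0)=(33+3\theta)I,\qquad\sum_i\hat y_i(s)^2=\omega(s)I,\tag{4}$$
where $\omega$ is a scalar function independent of $\zeta$.

Take a new factor $(\mathbb R^A)^{\otimes K}$, with basis indexed by $(c_1,\dots,c_K)\in A^K$. Let $V_{a,x,p}$ be the orthogonal operator that translates $c_p$ by $a$ and then multiplies by $(-1)^{x\cdot c_p}$. Define the *fractional kernels* on $[K]$ by
$$\kappa[i,a,x]_{pq}=y_i(x)\otimes V_{a,x,p}^\top V_{a,x,q}.$$
They are tight, with diagonal entries $y_i(x)$.

**Lemma 7.** *Fix $p\ne q$. Let $E_\ell$ project onto the span of the basis vectors with $c_p+c_q=\ell$, and let $\tau_a$ translate both $c_p$ and $c_q$ by $a$. All the $E_\ell$ and $\tau_a$ are symmetric and commute with each other, and*
$$\sum_{x\in A}(-1)^{x\cdot u}\kappa[i,a,x]_{pq}=\sum_{\ell\in A}\hat y_i(\ell+a+u)\otimes\tau_aE_\ell.\tag{5}$$
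*The squares of (5), summed over $1\le i\le4$ and $a\in A$, equal $\sum_s\omega(s)I$. This remains true if a separate copy of $(R,R')$ is used for each $a$.*

*Proof.* The involution $\tau_a$ preserves $c_p+c_q$, and
$$V_{a,x,p}^\top V_{a,x,q}=\sum_\ell(-1)^{x\cdot(\ell+a)}\tau_aE_\ell.$$
This gives (5). By (4), summing the squares over $i$ gives $\sum_\ell\omega(\ell+a+u)E_\ell$. Now sum over $a$ and use $\sum_\ell E_\ell=I$. ∎

The last two ingredients are scalar.

**Lemma 8.** *Let $k\ge5$, $\Lambda=\mathbb F_2^k$ and $M=2^k$. There are functions $f_1,\dots,f_k:\Lambda\to\{0,\pm1\}$ with the following properties.*

1. *$\hat f_j(\lambda)=0$ unless the last nonzero coordinate of $\lambda$ has index $j$. In that case $|\hat f_j(\lambda)|=h_j$, where $h_j^2\ge M/2$.*
2. *There is a colouring $\operatorname{col}:[k]\to\{1,2,3\}$ such that functions of the same colour have disjoint supports.*
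3. *$\Lambda$ can be partitioned into sets of size $8$, called octets, on each of which every $f_j$ and every $f_if_j$ with $i\ne j$ has sum zero.*

*Proof.* Put $\Lambda_0=\Lambda$. For $\ell\ge1$, let $\Lambda_\ell$ be the set of vectors whose first nonzero coordinate has index $\ell$. Let $k'\in\{k+1,k+2\}$ be odd, and put $\ell_j=\min(j-1,k'-j)$. Then $j-1-\ell_j$ is even. Define
$$f_j(b)=\mathbf 1_{\Lambda_{\ell_j}}(b)\,(-1)^{b_j+q_j(b)},\qquad q_j(b)=\sum_{i=1}^{(j-1-\ell_j)/2}b_{\ell_j+2i-1}b_{\ell_j+2i}.$$
The Fourier transform factors over the first $\ell_j$ coordinates, the pairs in $q_j$, the coordinate $j$, and the later coordinates. This gives property 1, with
$$h_j^2=2^{2k+1-j-\ell_j}\ge2^{2k+1-k'}\ge M/2.$$

Give $j=1$ colour $1$. For $j\ge2$, use colour $2$ if $\ell_j=j-1$, and colour $3$ otherwise. Within each of the last two colours the $\ell_j$ are distinct and positive, which proves property 2.

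Put $L=(k'-1)/2\le k-2$, so that every $\ell_j\le L$. For $1\le\ell\le L$, at most two indices $j$ have $\ell_j=\ell$, and they exceed $\ell$. Partition $\Lambda_\ell$ into quadruples by varying two coordinates beyond $\ell$ that include these indices. On such a quadruple, a nonzero product of one or two distinct functions $f_j$ with $j\ge2$ changes sign when the coordinate with the largest of their indices is flipped. So it has sum zero.

On the remaining set $\{b_1=\dots=b_L=0\}$, all $f_j$ with $j\ge2$ vanish. Partition it into quadruples arbitrarily. Finally, pair each quadruple inside $\Lambda_1$ with one outside $\Lambda_1$. Since $f_1=(-1)^{b_1}$, the resulting octets satisfy property 3. ∎

From now on,
$$F=A\times\mathbb F_2^{16},\qquad Q=|F|=2^{20}.$$
For a scalar function on $F\setminus\{0\}$, a bar denotes its mean.

**Lemma 9 (exact balancing).** *Let $w\ge0$ be a nonconstant function on $F\setminus\{0\}$. There is a number $c_0(w)$ with the following property. Suppose $c\ge c_0(w)$, $t\in[\frac1{10},\frac9{10}]$, and $B_1,\dots,B_c:F\setminus\{0\}\to[0,4Q^2]$. Then there are $g_i\in\operatorname{GL}(F)$ and $t_i\in[0,1]$ such that*
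$$\frac1c\sum_i\big(B_i(g_iu)+t_iw(g_iu)\big)=\frac1c\sum_i\bar B_i+t\bar w\qquad\text{for all }u\ne0.$$

*Proof.* The group $\mathcal G=\operatorname{GL}(F)$ is doubly transitive on $F\setminus\{0\}$, so the mean-zero functions form an irreducible representation. Since $\bar w>0$ and $w$ is nonconstant, the functions $w\circ g$ span all functions on $F\setminus\{0\}$. Hence there is a constant $L$, depending only on $w$, such that every function $e$ can be written as
$$e=\sum_g\phi(g)\,w\circ g\qquad\text{with}\qquad\|\phi\|_\infty\le L\|e\|_\infty.$$

Choose the $g_i$ independently and uniformly, and let $\nu(g)$ be the proportion equal to $g$. Let $e$ be the right side minus the left side of the desired identity when all $t_i=t$. Each $e(u)$ has mean zero and variance $O_w(1/c)$. By Chebyshev's inequality, for $c\ge c_0(w)$ some choice satisfies
$$\nu(g)\ge\frac1{2|\mathcal G|}\ \text{ for all }g,\qquad\|e\|_\infty\le\frac1{20L|\mathcal G|}.$$
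Take $\phi$ as above and set $t_i=t+\phi(g_i)/\nu(g_i)$. Then $|t_i-t|\le1/10$, and this change adds exactly $e$ to the left side. ∎

## 5. The main construction

**Proposition 10.** *There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$ be a power of two, let $K\ge2$ be even, and let $\rho$ be rational. Suppose that $\delta=\rho/N$ satisfies*
$$\tfrac25\le\delta\le\tfrac45,\qquad\text{or}\qquad K=2\ \text{ and }\ \tfrac25\le\delta\le1.$$
*Then there is a totally symmetric real EITFF with $n=KN$ subspaces and ratio $\rho$.*

*Proof.* Write $N=MQ$ with $M=2^k$ and $k\ge25$. Put $\Lambda=\mathbb F_2^k$ and $\rho_0=\rho/M=\delta Q$.

We glue twice. For each $b\in\Lambda$, we glue $Q$ kernels on $[K]$ into a kernel $X^b$ on $F\times[K]$. We then glue the $X^b$ into a kernel on $\Lambda\times F\times[K]$.

**Step 1: parameters.** Put $m=2^{11}$. Let $d_0=32$ if $K=2$, and $d_0=0$ otherwise. Choose an even integer $w_0$ and a rational $\theta\in[0,2/3)$ such that
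$$\rho_0=(33+3\theta)+3m+2d_0+w_0.\tag{6}$$
Since $\rho_0>419000$ and $\rho_0-w_0<6243$, we have $0.98\rho_0\le w_0\le\rho_0$.

Choose the following pairwise disjoint subsets of $F$:

- four cosets $A\times\{z_i\}$, for $1\le i\le4$;
- sets $S_1,S_2,S_3$ of size $m$;
- a set $D$ of size $d_0$;
- a set $W$ of size $w_0$.

They fit, because their total size is $\rho_0+31-3\theta-d_0\le Q$.

Choose $\sigma:W\to\{\pm1\}$ with sum zero, extend it by zero to $F$, and put $w=\hat\sigma^2$. Parseval's identity gives $\bar w=Qw_0/(Q-1)$. This is not an integer, since $0<w_0<Q-1$. As $w$ is integer-valued, it is nonconstant on $F\setminus\{0\}$.

Take $f_j$ and $h_j$ from Lemma 8, and put
$$\varepsilon_j=\frac{\sqrt T}{mh_j},\qquad\Omega=\frac1M\sum_{b,j}\varepsilon_j^2f_j(b)^2.$$
Since $T\le\rho\le MQ$, we have $\varepsilon_j^2\le2Q/m^2=1/2$. Lemma 8(2) then gives $\Omega\le3/2$.

Group the octets of Lemma 8 into $M/2^{25}$ *cells*, each consisting of $2^{22}$ octets. In each cell, label the octets bijectively by the tuples
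$$(a,e_1,e_2,e_3,e_4,\eta,\zeta)\in A^5\times\{\pm1\}^2.$$
Each cell $\mathcal C$ also receives parameters $g_{\mathcal C}\in\operatorname{GL}(F)$ and $t_{\mathcal C}\in[0,1]$, to be chosen in Step 5.

**Step 2: the kernels $X^b$.** On separate tensor factors, take:

- a copy $(\kappa_j[\cdot],\gamma_j)$ of Lemma 6 for each $j\in[k]$;
- a copy $(\kappa_{\mathcal C}[\cdot],\gamma_{\mathcal C})$ of Lemma 6 for each cell;
- a copy of $(\mathbb R^A)^{\otimes K}$ for each cell;
- a copy of $(R,R')$ for each pair $(\mathcal C,a)$.

Suppose $b$ lies in cell $\mathcal C$, in the octet labelled $(a,e_1,\dots,e_4,\eta,\zeta)$. Assign a tight kernel on $[K]$ to each position in $F$ as follows.

| Position | Kernel |
|---|---|
| $(x+e_i,z_i)$ with $x\in A$ | $\kappa[i,a,x]$, using the sign $\zeta$ and the copies for $\mathcal C$ and $(\mathcal C,a)$ |
| in $S_c$, if $f_j(b)\ne0$ for some (unique) $j$ of colour $c$ | $\kappa_j[\varepsilon_jf_j(b)]$ |
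| in $S_c$, otherwise | all entries equal to $I$ |
| $x\in W$ | $\kappa_{\mathcal C}[\eta\,\sigma(x)\sqrt{t_{\mathcal C}}\,]$ |
| in $D$ (so $K=2$) | $2I$ on the diagonal and $0$ off it |
| elsewhere | $0$ |

The pieces are the four cosets $A\times\{z_i\}$ and all remaining singletons. Move the kernel at each position $x$ to position $g_{\mathcal C}^\top x$, and move the pieces in the same way. Then glue, using a new tensor factor for each $b$. Call the result $X^b$.

The move simply replaces the frequency $s+t$ in (2) by $g_{\mathcal C}(s+t)$.

**Step 3: entries with $p\ne q$.** Fix points $(s,p)$ and $(t,q)$ with $p\ne q$. We claim that all piece sums in this entry, over all $b$, are symmetric and commute.

Each copy of Lemma 6 is used only with two opposite parameters, so that lemma applies. For fractional pieces, use (5). Within one cell they all have the same $u$, namely the $A$-component of $g_{\mathcal C}(s+t)$. If two of them have the same label $a$, then on each $E_\ell$ they involve transforms at the same frequency $\ell+a+u$, and these commute. If their labels $a$ differ, they use different copies of $(R,R')$. All other pairs of piece sums involve a scalar or act on different factors. This proves the claim.

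By (2) and Lemma 3, the operators $X^b_{(s,p),(t,q)}$ are therefore symmetric and commute as $b$ varies. The sum of their squares is the sum of the squares of all piece sums.

Each adjustable copy occurs equally often with its two parameters, because $f_j$ and $\sigma$ have sum zero. The label $a$ runs through $A$ for each choice of the other labels. So Lemmas 6 and 7 give
$$\sum_b\big(X^b_{(s,p),(t,q)}\big)^2=T'I,\tag{7}$$
where $T'$ does not depend on $s,t$ or on the distinct indices $p,q$.

**Step 4: entries with $p=q$.** Let $y^b(x)$ be the diagonal entry of the kernel assigned to position $x$ in the table. Then
$$X^b_{(s,p),(t,p)}=\hat y^b(g_{\mathcal C}(s+t)).$$
Put $\varphi=\mathbf 1_{S_1\cup S_2\cup S_3\cup W}+2\cdot\mathbf 1_D$. For $v=(v',v'')\in A\times\mathbb F_2^{16}$,
$$\begin{aligned}\hat y^b(v)={}&\hat\varphi(v)I+\sum_{i=1}^4(-1)^{e_i\cdot v'+z_i\cdot v''}\hat y_i(v')\\&+\sum_j\varepsilon_jf_j(b)\,\widehat{\mathbf 1}_{S_{\operatorname{col}(j)}}(v)\,\gamma_j+\eta\sqrt{t_{\mathcal C}}\,\hat\sigma(v)\gamma_{\mathcal C}.\end{aligned}\tag{8}$$
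These entries are also symmetric and commute as $b$ varies, since the frequency $v$ is the same throughout each cell. By (4) and (6),
$$\hat y^b(0)=\rho_0I+m\sum_j\varepsilon_jf_j(b)\gamma_j.\tag{9}$$

Now average the square of (8) over a cell.

- Summing over each octet removes every cross term involving some $\gamma_j$, by Lemma 8(3).
- Summing over $\eta$ removes the remaining cross terms involving $\gamma_{\mathcal C}$.
- If $v'\ne0$, summing over $e_1,\dots,e_4$ removes the cross terms in the first line of (8). The squares in that line have a scalar sum, by (4).
- If $v'=0$, the first line has the form $c_1I+\zeta c_2\hat R'(0)$, with scalars $c_1,c_2$ independent of the label. Its square has a scalar average over $\zeta$, by Lemma 5.

Consequently,
$$\frac1{|\mathcal C|}\sum_{b\in\mathcal C}\hat y^b(v)^2=\big(B_{\mathcal C}(v)+t_{\mathcal C}w(v)\big)I,\tag{10}$$
where $B_{\mathcal C}$ is a scalar function that does not depend on $g_{\mathcal C}$ or $t_{\mathcal C}$. Since $\|y^b(x)\|\le2$, we have $0\le B_{\mathcal C}\le4Q^2$.

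**Step 5: choosing $g_{\mathcal C}$ and $t_{\mathcal C}$.** Let $\bar B$ be the average of $\bar B_{\mathcal C}$ over the cells. To compute it, temporarily set every $t_{\mathcal C}=0$.

The values $y_i(x)$ are projections, so the average over $b$ of $\sum_xy^b(x)^2$ is $(\rho_0+2d_0+m\Omega)I$. By (9), the average of $\hat y^b(0)^2$ is $(\rho_0^2+m^2\Omega)I$. Parseval's identity now gives
$$(Q-1)\bar B=Q(\rho_0+2d_0+m\Omega)-\rho_0^2-m^2\Omega.$$
We also have
$$\frac{Q-1}{Q}\cdot\frac TM=\rho_0\Big(1-\frac\delta K\Big)\frac{(Q-1)n}{Q(n-1)}=\rho_0\Big(1-\frac\delta K\Big)-e_0,\qquad0\le e_0\le1.$$

Define $t_*$ by $\bar B+t_*\bar w=T/M$. The last two displays show that
$$t_*w_0=\rho_0\,\delta\Big(1-\frac1K\Big)+\Big(\frac{m^2\Omega}Q-m\Omega-2d_0-e_0\Big).$$
The last bracket has absolute value at most $3137<\rho_0/100$. The hypotheses give $\frac15\le\delta(1-1/K)\le\frac45$. Since $0.98\rho_0\le w_0\le\rho_0$, it follows that $0.19\le t_*\le0.83$.

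The space $F$ is fixed, so only finitely many functions $w$ can arise. Choose $N_0$ so large that the number of cells, $N/2^{45}$, is at least $1$ and at least $c_0(w)$ for each of these functions. This choice does not depend on $\rho$ or $K$.

Lemma 9 and (10) now provide $g_{\mathcal C}$ and $t_{\mathcal C}$ such that
$$\sum_b\big(X^b_{(s,p),(t,p)}\big)^2=TI\qquad\text{for all }s\ne t.\tag{11}$$

**Step 6: the second gluing.** Glue the kernels $X^b$, $b\in\Lambda$, with singleton pieces. This gives a tight kernel $X$ on the $n$ points of $\Lambda\times F\times[K]$.

If two points have different components in $F\times[K]$, then Lemma 3, (7) and (11) show that their entry is symmetric, with square $TI$ or $T'I$.

Otherwise, let $\lambda$ be the sum of their components in $\Lambda$. By (9), their entry is
$$\sum_b(-1)^{b\cdot\lambda}\hat y^b(0)=\rho\,\mathbf 1_{\lambda=0}\,I+m\sum_j\varepsilon_j\hat f_j(\lambda)\gamma_j.$$
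For $\lambda=0$ this is $\rho I$. For $\lambda\ne0$, exactly one $\hat f_j(\lambda)$ is nonzero, so the entry is $\pm\sqrt T\,\gamma_j$.

Thus $X$ satisfies the hypotheses of Lemma 1. ∎

**Proof of Theorem A.** Take $C=N_0$.

For (b), let $N$ be the least power of two with $N\ge5\rho/4$. Then $N\ge N_0$ and $2/5<\rho/N\le4/5$. Moreover, $2N$ is the least power of two that is at least $5\rho/2$, so it divides $n$. Apply Proposition 10 with $K=n/N$.

For (a), first suppose $\rho\le n/2$. If $\rho\le2n/5$, apply (b). Otherwise, apply Proposition 10 with $N=n/2$ and $K=2$. If $\rho>n/2$, construct an EITFF of ratio $n-\rho$, take its Naimark complement, and symmetrize it as in Lemma 1. ∎
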